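\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bmmu}{\bm{\mu}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\What}{\widehat{W}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakg}{\mathfrak{g}}
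\newcommand{\eps}{\varepsilon}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\onerdt}{1\text{-}\mathrm{rdt}}
\newcommand{\Art}{\mathrm{Art}}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sh}{Sh}

\title[Deformations of parahoric displays]{\texorpdfstring{Deformations of parahoric $(\calG,\mu)$-displays and a short proof of Hoff's smoothness theorem}{Deformations of parahoric (G, mu)-displays and a short proof of Hoff's smoothness theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

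\begin{abstract}
Hoff proved that a Kisin--Pappas integral model of Hodge type maps smoothly to the stacks of truncated parahoric $(\calG,\bmmu)$-displays. We give a short proof. The formal inverse function theorem, applied relative to the local model, reduces the deformation theory of Dieudonn\'e $(\calG,\bmmu)$-displays to one matrix computation over the dual numbers. A dimension count then transfers the result to the Shimura variety. The argument also removes the assumption from Hoff's theorem on universal deformations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

At a prime of parahoric level the special fiber of a Shimura variety is usually singular, and one studies it by cutting it into smooth pieces. The EKOR strata of He and Rapoport \cite{he-rapoport} are such pieces. For a Kisin--Pappas model $\scrS_{\bfK}$ of Hodge type at an odd prime $p$, Hoff showed that they are the fibers of a single smooth morphism. This is the second half of his main theorem, whose hypotheses we recall in Subsection~\ref{subsec:shimura}.

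\begin{introtheorem}[{\cite[Theorem 2.56]{hoff}; Theorem~\ref{thm:main} below}]\label{thm:A}
The morphisms
\[
\widehat{\scrS_{\bfK}}\to\Disp^{(m,n)}_{\calG,\bmmu}\quad(m>n\geq1)
\qquad\text{and}\qquad
\scrS_{\bfK,\Fq}\to\Disp^{(m,\onerdt)}_{\calG,\bmmu}\quad(m\geq2)
\]
to the stacks of truncated $(\calG,\bmmu)$-displays are smooth.
\end{introtheorem}

Source and target are both singular in general, so surjectivity on tangent spaces does not by itself give smoothness.

\begin{question}
Can Theorem~\ref{thm:A} nevertheless be reduced to a computation over the dual numbers?
\end{question}

We show that it can. The closest earlier work is the following.

\begin{itemize}
\item
Zhang \cite{zhang} proved smoothness of the morphism to the stack of zips at hyperspecial level. Shen, Yu and Zhang \cite{shen-yu-zhang} did so on each Kottwitz--Rapoport stratum at parahoric level. Following Xiao and Zhu \cite{xiao-zhu}, they also formulated a version of Theorem~\ref{thm:A} for the perfection of the special fiber; see the introduction of \cite{hoff} for a discussion of its proof.

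\item
Hoff \cite{hoff-siegel} settled the Siegel case by specializing into the locus where the $p$-divisible group is formal. Van den Hove \cite{van-den-hove} adapted methods of \cite{hoff} to splitting models of PEL type. Both use a moduli description.

\item
Kisin and Pappas \cite{kisin-pappas} determined the complete local rings of $\scrS_{\bfK}$. Building on this and on Hamacher--Kim \cite{hamacher-kim}, Pappas \cite{pappas} constructed a $(\calG,\bmmu)$-display on $\widehat{\scrS_{\bfK}}$ and proved that it is \emph{locally universal}. Hoff noticed that \cite{kisin-pappas} needs an additional hypothesis, \cite[Assumption 2.28]{hoff}. Kisin, Pappas and Zhou \cite{kpz} call Hodge embeddings with this property \emph{very good}. They verify it in many cases and conjecture that it always holds.

\item
The only proof of Theorem~\ref{thm:A} in full generality that we know of is Hoff's. It combines local universality with the construction of a universal deformation, which proceeds as follows. One first treats $\GL(\Lambda)$ by Grothendieck--Messing theory and Schlessinger's criterion. Frobenius-equivariant trivializations after inverting $p$ then give a Grothendieck--Messing theory with $\calG$-structure over certain flat rings. One compares tangent spaces at points with values in discrete valuation rings, joins such points by one-parameter families, and finally reduces to these points by lifting to reduced flat rings.
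\end{itemize}

\subsection*{Content}

Our proof uses neither local universality nor any of the steps just listed. Its core is the following result, which Hoff \cite[Theorem 2.36]{hoff} obtained under his assumption and which we prove without it.

\begin{introtheorem}[Theorem~\ref{thm:universal}]\label{thm:B}
A $(\calG,\bmmu)$-display over $\overline{\mathbb{F}}_p$ has a universal deformation as a Dieudonn\'e $(\calG,\bmmu)$-display. Its base is the corresponding complete local ring $R_{\calG}$ of the local model.
\end{introtheorem}

In coordinates, a deformation consists of a point $y$ of the local model and a divided Frobenius $\Psi$. A family $y\mapsto\Psi_y$ over $R_{\calG}$ is universal if the equation
\[
\Psi=g^{-1}\,\Psi_{gy}\,\widetilde{g}
\]
for a change of coordinates $g$ always has exactly one solution. The singular local model enters only through the parameter $y$, while the unknown $g$ runs through a formally smooth group. So the inverse function theorem applies, and it suffices to solve the equation over the dual numbers with $y$ constant. If the family is normalized to first order \emph{along the $\calG$-orbit} of the closed point, the linearized equation is given by $\theta-1$, where $\theta$ shifts Witt coordinates downwards and is therefore locally nilpotent. Such a normalization always exists. The constructions in \cite{kisin-pappas} and \cite{hoff} normalize in all tangent directions, and this is what requires the embedding to be very good.

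Theorem~\ref{thm:B} provides a homomorphism from the normal domain $R_{\calG}$ to the complete local ring of the Shimura variety. It is finite and birational, hence an isomorphism, and Theorem~\ref{thm:A} follows.

Several ideas are borrowed. Nilpotence of the shift is the mechanism behind Zink's deformation theory \cite{zink}, and it is used for reductive groups by B\"ultel--Pappas \cite[Section 3.5]{bueltel-pappas} and Lau \cite{lau}. Comparing dimensions to identify a complete local ring follows \cite[Proposition 2.3.5]{kisin} and \cite[Section 4.2]{kisin-pappas}. The final lifting step is Hoff's \cite[Lemma 2.17]{hoff}, and we include its short proof. What seems to be new is the normalization along the orbit, together with the use of the inverse function theorem over the local model.

From \cite{pappas} and \cite{hoff} we take only what is needed to \emph{state} Theorem~\ref{thm:A}: the construction of the target (Subsection~\ref{subsec:definitions}) and of the morphism (Theorem~\ref{thm:hkp}). The other inputs are Zink's classification of $p$-divisible groups, their classical deformation theory, the Serre--Tate theorem and the normality of the local model.

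\subsection*{Notation}

\begin{itemize}
\item
The prime $p$ is odd. We write $\sigma$ and $V$ for the Frobenius and the Verschiebung on Witt vectors, and $[a]$ for Teichm\"uller lifts.

\item
$F/\Qp$ denotes a complete discretely valued field with perfect residue field $k$, and $W=W(k)$. The category of Artinian local $\calO_F$-algebras with residue field $k$ is $\Art$. It contains the dual numbers $k[\eps]$, on which $\calO_F$ acts through $k$. An object over $k$ and its base change to a $k$-algebra are denoted by the same symbol.

\item
For $R\in\Art$ the Zink ring is $\What(R)=W\oplus\What(\frakm_R)\subseteq W(R)$, where $\What(\frakm_R)$ consists of the Witt vectors with entries in $\frakm_R$, almost all zero. For a complete Noetherian local $\calO_F$-algebra with residue field $k$ one puts $\What(R)=\varprojlim_j\What(R/\frakm_R^j)$.

By this description $\What$ preserves fiber products in $\Art$, and for a surjection $R'\to R$ in $\Art$ the maps
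\begin{equation}\label{eq:surjective}
\What(R')\to\What(R)\qquad\text{and}\qquad\What(R')\to\What(R)\times_{W_n(R)}W_n(R')
\end{equation}
are surjective. Their kernels are nilpotent, because $W(\mathfrak a)W(\mathfrak b)\subseteq W(\mathfrak{ab})$ for ideals $\mathfrak a,\mathfrak b$.
\end{itemize}

\section{Displays}

We fix conventions, which are those of \cite{hoff}, and then make the one computation that the proof requires.

\subsection{Pairs and displays}

Let $R$ be $p$-complete and let $m>n\geq1$. Let $\mathbb W$ be one of the rings $W(R)$, $W_m(R)$ and $\What(R)$, the last only when it is defined, and put $I=\ker(\mathbb W\to R)$.

\begin{definition}
A \emph{pair} $(M,M_1)$ consists of a finite projective $\mathbb W$-module $M$ and the preimage $M_1\subseteq M$ of a direct summand of $M/IM$. For $\mathbb W=W_m(R)$ we speak of an \emph{$m$-truncated pair}, and for $\mathbb W=\What(R)$ of a \emph{Dieudonn\'e pair}.
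\end{definition}

Choose a decomposition $M=L\oplus T$ with $M_1=L\oplus IT$ and put $\widetilde{M_1}=L^\sigma\oplus T^\sigma$. A morphism of pairs $f$ induces a linear map $\widetilde f$. In bases adapted to such decompositions it is given by
\begin{equation}\label{eq:tilde}
f=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\quad\longmapsto\quad
\widetilde f=\begin{pmatrix}\sigma(a)&p\,\sigma(b)\\V^{-1}(c)&\sigma(d)\end{pmatrix},
\end{equation}
where $c$ has entries in $I$. This rule respects composition, so $\widetilde{M_1}$ is independent of the decomposition up to canonical isomorphism. In the truncated case we let $\sigma$ and $V^{-1}$ take values in $W_n(R)$, so that $\widetilde{M_1}$ is a $W_n(R)$-module.

\begin{definition}
A \emph{(Dieudonn\'e) display} is a (Dieudonn\'e) pair with an isomorphism $\Psi\colon\widetilde{M_1}\to M$. An \emph{$(m,n)$-truncated display} is an $m$-truncated pair with an isomorphism $\Psi\colon\widetilde{M_1}\to M_{W_n(R)}$.
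\end{definition}

\begin{theorem}[Zink \cite{zink}]\label{thm:zink}
Over a complete Noetherian local ring with perfect residue field of odd characteristic $p$, the category of $p$-divisible groups is anti-equivalent to that of Dieudonn\'e displays, compatibly with base change.
\end{theorem}

\subsection{Pairs over the dual numbers}

Put $N=\ker(\What(k[\eps])\to W)$ and $N_i=\{V^i[a\eps]\mid a\in k\}$ for $i\geq0$, and set $N_{-1}=0$. Since $\eps^2=0$, addition in $N$ is componentwise and $w\cdot V^i[a\eps]=V^i[w_0^{p^i}a\eps]$ for $w=(w_0,w_1,\dots)\in W$. Hence the $N_i$ are $W$-modules, and
\[
N=\bigoplus_{i\geq0}N_i,\qquad N\cap I=\bigoplus_{i\geq1}N_i,\qquad N^2=0,\qquad\sigma(N)=0.
\]
The last identity holds because in characteristic $p$ the Frobenius raises each entry to its $p$-th power.

\begin{lemma}\label{lem:shift}
Let $(M,M_1)$ be a pair over $k$ and let $g\in1+\End(M)\otimes_WN_i$. Suppose that $g$ is an automorphism of the Dieudonn\'e pair $(M,M_1)_{k[\eps]}$, which is automatic for $i\geq1$. Then
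\[
\widetilde g\in1+\End(\widetilde{M_1})\otimes_WN_{i-1}.
\]
In particular $\widetilde g=1$ if $i=0$.
\end{lemma}

\begin{proof}
Choose $L$, $T$ and their bases over $W$. As $\sigma(N)=0$, formula \eqref{eq:tilde} gives
\[
\widetilde g=\begin{pmatrix}1&0\\V^{-1}(c)&1\end{pmatrix},
\]
where $c$ has entries in $N_i\cap I$. Now $N_0\cap I=0$, and $V^{-1}(N_i)=N_{i-1}$ for $i\geq1$.
\end{proof}

\section{\texorpdfstring{$(\calG,\bmmu)$-displays}{(G, mu)-displays}}

\begin{notation}\label{not:group}
We work in the setting of \cite[Notation 2.1]{hoff}. Thus $\calG$ is a parahoric group scheme over $\Zp$, in particular smooth and affine, and $\bmmu$ is a minuscule conjugacy class of cocharacters. Its reflex field is $E$, with residue field $\Fq$. The local model $\bbM^{\loc}$ is a normal flat projective $\calO_E$-scheme with $\calG$-action, whose generic fiber is the flag variety attached to $\bmmu$. Its $p$-completion is $\rmM^{\loc}$. We are given a Hodge embedding $\calG\subseteq\GL(\Lambda)$ that is a closed immersion, contains the scalars, and identifies $\bbM^{\loc}$ with a closed subscheme of a Grassmannian of $\Lambda_{\calO_E}$. Put $\frakg=\Lie\calG\subseteq\End(\Lambda)$.
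\end{notation}

\subsection{\texorpdfstring{The stacks of truncated $(\calG,\bmmu)$-displays}{The stacks of truncated (G, mu)-displays}}\label{subsec:definitions}

A \emph{$\calG$-structure} on a finite projective module is a reduction of its $\GL(\Lambda)$-torsor to $\calG$. A \emph{$(\calG,\bmmu)$-pair} is a pair $(M,M_1)$ with a $\calG$-structure on $M$ such that, in local trivializations, $M_1/IM$ is a point of $\rmM^{\loc}$.

For such a pair $\widetilde{M_1}$ again has a $\calG$-structure. Pappas constructs it over flat rings \cite[Proposition 4.1.10]{pappas}, and Hoff defines it in general by pullback from the universal case, which is flat \cite[Proposition 2.6]{hoff}. We use only that it is natural: the maps $\widetilde f$ induced by isomorphisms of $(\calG,\bmmu)$-pairs respect it, and it commutes with base change in $R$, with passage from $\What(R)$ to $W(R)$, and with truncation.

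\begin{definition}
A \emph{$(\calG,\bmmu)$-display} is a $(\calG,\bmmu)$-pair with an isomorphism $\Psi\colon\widetilde{M_1}\to M$ respecting $\calG$-structures. The Dieudonn\'e and $(m,n)$-truncated versions are defined in the same way. Over $\Fq$-algebras and for $m\geq2$ one also allows $n=\onerdt$. In that case $\Psi$ is an isomorphism between the induced torsors over $R$ under the reductive quotient of $\calG_{\Fp}$. The stack of $(m,n)$-truncated $(\calG,\bmmu)$-displays is denoted by $\Disp^{(m,n)}_{\calG,\bmmu}$.
\end{definition}

We will compute in coordinates. A point $y\in\rmM^{\loc}(R)$ defines a $(\calG,\bmmu)$-pair $(\Lambda_{\mathbb W},M_y)$. Let $Q_y$ be the scheme of isomorphisms from $\widetilde{M_y}$ to the constant module $\Lambda$ that respect $\calG$-structures. It is a $\calG$-torsor, hence smooth and affine. A $(\calG,\bmmu)$-display with a trivialization of $M$ is then a couple $(y,\Psi)$ with $\Psi$ a section of $Q_y$. An isomorphism $(y,\Psi)\to(y',\Psi')$ is an element $g\in\calG(\mathbb W)$ with
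\begin{equation}\label{eq:isomorphism}
y'=gy\qquad\text{and}\qquad\Psi=g^{-1}\,\Psi'\,\widetilde g,
\end{equation}
where $\widetilde g\colon\widetilde{M_y}\to\widetilde{M_{gy}}$ is given by \eqref{eq:tilde}.

Write $L^{(n)}\calG$ for the smooth group scheme $R\mapsto\calG(W_n(R))$, and $L^{(\onerdt)}\calG$ for the reductive quotient of $\calG_{\Fp}$. The truncated couples $(y,\Psi)$ form an $L^{(n)}\calG$-torsor $\rmM^{\loc,(n)}$ over $\rmM^{\loc}$, or over its special fiber if $n=\onerdt$. The definition thus reads
\[
\Disp^{(m,n)}_{\calG,\bmmu}=\bigl[L^{(m)}\calG\backslash\rmM^{\loc,(n)}\bigr].
\]

\subsection{The universal deformation}

\begin{notation}
Suppose that $F$ is an extension of $E$, and let $\calD_0=(y_0,\Psi_0)$ be a trivialized $(\calG,\bmmu)$-display over $k$. A \emph{deformation} of $\calD_0$ is a Dieudonn\'e $(\calG,\bmmu)$-display over a complete Noetherian local $\calO_F$-algebra with residue field $k$, together with an identification of its reduction with $\calD_0$.

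Let $R_{\calG}$ be the complete local ring of $\bbM^{\loc}_{\calO_F}$ at $y_0$. We consider the functors
\[
Z=\Spf(R_{\calG})\qquad\text{and}\qquad H\colon R\mapsto\ker\bigl(\calG(\What(R))\to\calG(W)\bigr)
\]
on $\Art$. Both have a single $k$-point and preserve fiber products, and $H$ acts on $Z$. By \eqref{eq:surjective} and the smoothness of $\calG$, the functor $H$ preserves surjections. Since $N^2=0$, the group $H(k[\eps])$ is commutative, and
\[
H(k[\eps])=1+\frakg\otimes_{\Zp}N=\bigoplus_{i\geq0}H_i,\qquad H_i=1+\frakg\otimes_{\Zp}N_i.
\]
\end{notation}

The next lemma is the formal inverse function theorem with parameters. The argument is standard; compare \cite[Section 2]{schlessinger}.

\begin{lemma}\label{lem:inverse}
Let $\lambda\colon Z\times H\to H$, $(y,g)\mapsto\lambda_y(g)$, be a morphism of set-valued functors on $\Art$. If $\lambda_{y_0}$ is bijective on $H(k[\eps])$, then $\lambda_y$ is bijective on $H(R)$ for all $R\in\Art$ and $y\in Z(R)$.
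\end{lemma}

\begin{proof}
We use induction on the length of $R$, the case $R=k$ being trivial. Choose $0\neq t\in\frakm_R$ with $t\frakm_R=0$ and put $\bar R=R/(t)$. Apply $H$ to the ring isomorphism
\[
R\times_kk[\eps]\to R\times_{\bar R}R,\qquad(r,r_0+a\eps)\mapsto(r,r+at).
\]
This gives a map $H(R)\times H(k[\eps])\to H(R)$, $(g,v)\mapsto g*v$, such that $v\mapsto g*v$ is a bijection onto the fiber of $H(R)\to H(\bar R)$ through $g$. For $Z$ the same construction satisfies $y*y_0=y$. Naturality of $\lambda$ therefore yields
\[
\lambda_y(g*v)=\lambda_y(g)*\lambda_{y_0}(v).
\]
So $\lambda_y$ maps each fiber of the surjection $H(R)\to H(\bar R)$ bijectively onto a fiber. The induced map on $H(\bar R)$ is bijective by induction.
\end{proof}

Consider a deformation $\calD^{\univ}=(y^{\univ},\Psi^{\univ})$ over $R_{\calG}$, where $y^{\univ}$ is the tautological point. We denote its pullback along $y\in Z(R)$ by $(y,\Psi_y)$.

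\begin{definition}
We call $\calD^{\univ}$ \emph{rigid along the orbit} if
\begin{equation}\label{eq:rigid}
\Psi_{uy_0}\,\widetilde u=\Psi_0\qquad\text{for all }u\in H_0.
\end{equation}
\end{definition}

\begin{construction}\label{con:rigid}
We construct a deformation that is rigid along the orbit. Under the identification $H_0\cong\frakg\otimes k$, the map $H_0\to Z(k[\eps])$, $u\mapsto uy_0$, is the differential of the orbit map of $y_0$. Choose $X_1,\dots,X_r\in\frakg$ that map to a $k$-basis of its image, and put
\[
B=k[t_1,\dots,t_r]/(t_1,\dots,t_r)^2,\qquad v=1+\sum_jX_j\otimes[t_j]\in H(B).
\]
The point $vy_0\colon\Spec(B)\to Z$ is injective on tangent spaces, so $R_{\calG}\to B$ is surjective. Now $\Psi_0\widetilde v^{-1}$ is a point of the smooth affine scheme $Q_{y^{\univ}}$ with values in $\What(B)$. By \eqref{eq:surjective} it lifts successively to the rings $\What(R_{\calG}/\frakm_{R_{\calG}}^j)$ for $j\geq2$. Let $\Psi^{\univ}$ be the limit of such lifts.

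To check \eqref{eq:rigid}, write $u\in H_0$ as $u'u''$, where $u'$ is the image of $v$ under a homomorphism $t_j\mapsto a_j\eps$ and $u''\in H_0$ fixes $y_0$. Then $\Psi_{u'y_0}\widetilde{u'}=\Psi_0$ by construction, and $\widetilde{u''}=1$ by Lemma~\ref{lem:shift}. This gives \eqref{eq:rigid}.
\end{construction}

\begin{theorem}\label{thm:universal}
Let $\calD^{\univ}$ be rigid along the orbit. Then it is universal. More precisely, for every deformation $\calD$ over a ring $R$ there is exactly one couple consisting of a local $\calO_F$-algebra homomorphism $z\colon R_{\calG}\to R$ and an isomorphism of deformations $\calD\to z^*\calD^{\univ}$.
\end{theorem}

\begin{proof}
Because of the uniqueness assertion we may pass to the quotients $R/\frakm_R^j$ and assume $R\in\Art$. The trivialization of $\calD_0$ lifts, as $\calG$ is smooth, so we can write $\calD=(y,\Psi)$. By \eqref{eq:isomorphism}, the couples in question correspond to the solutions $g\in H(R)$ of $\Psi=g^{-1}\Psi_{gy}\widetilde g$, with $z=gy$. Since $\Psi\Psi_y^{-1}\in H(R)$, it suffices to show that
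\[
\lambda_y\colon H(R)\to H(R),\qquad g\mapsto g^{-1}\,\Psi_{gy}\,\widetilde g\,\Psi_y^{-1}
\]
is bijective. By Lemma~\ref{lem:inverse} we may take $R=k[\eps]$ and $y=y_0$. Then
\[
\lambda_{y_0}(g)=g^{-1}\theta(g),\qquad\text{where}\quad\theta(g)=\Psi_{gy_0}\,\widetilde g\,\Psi_0^{-1}\in H(k[\eps]).
\]
Write $g=uh$ with $u\in H_0$ and $h\in\bigoplus_{i\geq1}H_i$. As $h$ fixes $y_0$, condition \eqref{eq:rigid} gives
\[
\theta(g)=\Psi_{uy_0}\,\widetilde u\,\widetilde h\,\Psi_0^{-1}=\Psi_0\,\widetilde h\,\Psi_0^{-1}.
\]
Thus $\theta$ is an endomorphism of the commutative group $\bigoplus_iH_i$ that kills $H_0$. Since $\Psi_0$ is defined over $W$, Lemma~\ref{lem:shift} shows that $\theta(H_i)\subseteq H_{i-1}$ for $i\geq1$. Hence every element is killed by a power of $\theta$. In additive notation $\lambda_{y_0}=\theta-1$, and this map has the inverse $-(1+\theta+\theta^2+\cdots)$.
\end{proof}

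\begin{remark}
Theorem~\ref{thm:universal} applies to the particular deformation in \cite[Theorem 2.36]{hoff}. Indeed, extend $V^{-1}$ by zero on $N_0$. For $y\in Z(k[\eps])$, formula \eqref{eq:tilde} can then be applied to the identity of $\Lambda$ and gives an isomorphism $\kappa_y\colon\widetilde{M_y}\to\widetilde{M_{y_0}}$. Hoff's assumption ensures that $\kappa_y$ respects $\calG$-structures, and his deformation satisfies $\Psi_y=\Psi_0\kappa_y$ for all such $y$. For $u\in H_0$, the matrix in the proof of Lemma~\ref{lem:shift}, read with the extended $V^{-1}$, shows that $\kappa_{uy_0}\widetilde u=1$. So \eqref{eq:rigid} holds.
\end{remark}

\subsection{Application to Shimura varieties}\label{subsec:shimura}

\begin{notation}\label{not:shimura}
The setting is that of \cite[Notation 2.53]{hoff}. The Shimura datum $(\mathbf G,\mathbf X)$ is of Hodge type, the group $G=\mathbf G_{\Qp}$ is tamely ramified, and $p\nmid|\pi_1(G^{\mathrm{der}})|$. The level is $\bfK=\bfK_p\bfK^p$, where $\bfK_p=\calG(\Zp)$ is a parahoric stabilizer and $\bfK^p$ is sufficiently small. Following \cite{kisin-pappas}, one chooses a Siegel embedding and a self-dual lattice whose dual $\Lambda$ is as in Notation~\ref{not:group}. Let $\scrA$ be the corresponding moduli scheme over $\calO_E$ of principally polarized Abelian varieties. Its prime-to-$p$ level is chosen so that $\Sh_{\bfK}(\mathbf G,\mathbf X)_E$ is a closed subscheme of $\scrA_E$. The model $\scrS_{\bfK}$ is the normalization of its closure in $\scrA$. In particular:
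\begin{itemize}
\item
$\scrS_{\bfK}\to\scrA$ is finite, and it is a closed immersion on generic fibers;
\item
$\scrS_{\bfK}$ and $\bbM^{\loc}$ are flat over $\calO_E$, and both generic fibers are of pure dimension $\dim_{\mathbb C}\mathbf X$.
\end{itemize}
Let $\scrX$ be the $p$-divisible group over $\scrS_{\bfK}$ obtained from $\scrA$, and let $\widehat{\scrS_{\bfK}}$ be the $p$-completion of $\scrS_{\bfK}$. From now on $F=\breve E$ and $k=\overline{\mathbb F}_p$. For $x\in\scrS_{\bfK}(k)$ we write $A_x$ for the complete local ring of $\scrS_{\bfK,\calO_F}$ at $x$.
\end{notation}

The morphisms in Theorem~\ref{thm:A} are defined by truncating the object $\calD$ of the following existence statement. We quote it under Hoff's standing assumption.

\begin{theorem}[{Hamacher--Kim \cite{hamacher-kim}, Pappas \cite[Theorem 8.1.4]{pappas}}]\label{thm:hkp}
Suppose that \cite[Assumption 2.28]{hoff} holds. Then the display of $\scrX$ underlies a natural $(\calG,\bmmu)$-display $\calD$ over $\widehat{\scrS_{\bfK}}$. For each $x\in\scrS_{\bfK}(k)$, the Dieudonn\'e display of $\scrX_{A_x}$ underlies a Dieudonn\'e $(\calG,\bmmu)$-display $\calD_x$ whose base change to $W(A_x)$ is the restriction of $\calD$ to $A_x$.
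\end{theorem}

\begin{proposition}\label{prop:local}
For every $x\in\scrS_{\bfK}(k)$, the Dieudonn\'e $(\calG,\bmmu)$-display $\calD_x$ is the universal deformation of its reduction.
\end{proposition}

\begin{proof}
The reduction can be trivialized because $k$ is algebraically closed. Construction~\ref{con:rigid} and Theorem~\ref{thm:universal} give a homomorphism $z\colon R_{\calG}\to A_x$ with $\calD_x\cong z^*\calD^{\univ}$. We show that $z$ is an isomorphism. Both rings are $p$-torsionfree of dimension $1+\dim_{\mathbb C}\mathbf X$. Moreover $R_{\calG}$ is a normal domain, because $\bbM^{\loc}$ is normal, $\calO_E\to\calO_F$ is regular, and $\bbM^{\loc}_{\calO_F}$ is excellent.

Let $U$ be the universal deformation ring over $\calO_F$ of the $p$-divisible group $\scrX_x$ \cite[Corollaire 4.8]{illusie}, and let $U\to A_x$ classify $\scrX_{A_x}$. This map factors through the complete local ring $C$ of $\scrA_{\calO_F}$ at the image of $x$. By the Serre--Tate theorem \cite[Theorem V.2.3]{messing}, deforming an Abelian variety is equivalent to deforming its $p$-divisible group. A polarization and a level structure lift in at most one way, so $U\to C$ is surjective. Furthermore $\Spec(A_x)$ is a connected component of $\scrS_{\bfK}\times_{\scrA}\Spec(C)$. By Notation~\ref{not:shimura}, the map $U\to A_x$ is therefore finite, and surjective after inverting $p$.

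By Theorem~\ref{thm:zink}, the Dieudonn\'e display underlying $\calD^{\univ}$ comes from a deformation of $\scrX_x$ over $R_{\calG}$ whose base change along $z$ is $\scrX_{A_x}$. So $U\to A_x$ factors through $z$. Hence $z$ too is finite, and surjective after inverting $p$. Finiteness gives
\[
\dim(R_{\calG}/\ker z)=\dim A_x=\dim R_{\calG},
\]
so $\ker z=0$ because $R_{\calG}$ is a domain. Thus $R_{\calG}\subseteq A_x\subseteq R_{\calG}[1/p]$ with $A_x$ finite over $R_{\calG}$, and normality implies $A_x=R_{\calG}$.
\end{proof}

\begin{theorem}\label{thm:main}
The morphisms
\[
\widehat{\scrS_{\bfK}}\to\Disp^{(m,n)}_{\calG,\bmmu}\quad(m>n\geq1)
\qquad\text{and}\qquad
\scrS_{\bfK,\Fq}\to\Disp^{(m,\onerdt)}_{\calG,\bmmu}\quad(m\geq2)
\]
defined by $\calD$ are smooth.
\end{theorem}

\begin{proof}
Consider the first morphism. After pulling back to $\rmM^{\loc,(n)}$ and base changing to $\calO_F/p^j$, it becomes a morphism of schemes of finite type over $\calO_F/p^j$. Smoothness can then be checked at closed points, by the lifting criterion for surjections $R'\to R$ in $\Art$ \cite[Tag 02HX]{stacks}. So let $\xi\colon A_x\to R$ be a local $\calO_F$-algebra homomorphism, and let $\overline{\calD}{}'$ be an $(m,n)$-truncated $(\calG,\bmmu)$-display over $R'$ whose base change to $R$ is identified with the truncation of $\xi^*\calD_x$. We must lift $\xi$, together with this identification, to $R'$.

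Choose a trivialization $\xi^*\calD_x=(y,\Psi)$. The induced trivialization over $W_m(R)$ lifts to $W_m(R')$. Hence $\overline{\calD}{}'=(y',\overline\Psi{}')$, where $y'$ lifts $y$ and $\overline\Psi{}'$ agrees with $\Psi$ over $W_n(R)$. Together, $\Psi$ and $\overline\Psi{}'$ form a point of the smooth affine $\What(R')$-scheme $Q_{y'}$ with values in $\What(R)\times_{W_n(R)}W_n(R')$. By \eqref{eq:surjective} this point lifts to $\Psi'\in Q_{y'}(\What(R'))$.

The Dieudonn\'e $(\calG,\bmmu)$-display $(y',\Psi')$ lifts $\xi^*\calD_x$ and has truncation $\overline{\calD}{}'$. Proposition~\ref{prop:local} gives $\xi'\colon A_x\to R'$ and an isomorphism of deformations $(y',\Psi')\cong(\xi')^*\calD_x$. By the uniqueness in Theorem~\ref{thm:universal}, their base changes to $R$ are $\xi$ and the chosen trivialization. This solves the lifting problem.

The second morphism is the special fiber of the first for $n=1$, followed by
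\[
\bigl(\Disp^{(m,1)}_{\calG,\bmmu}\bigr)_{\Fq}\to\Disp^{(m,\onerdt)}_{\calG,\bmmu}.
\]
The latter is smooth, because $\rmM^{\loc,(1)}_{\Fq}\to\rmM^{\loc,(\onerdt)}$ is a torsor under the unipotent radical of $\calG_{\Fp}$.
\end{proof}

\begin{remark}
The proofs of Proposition~\ref{prop:local} and Theorem~\ref{thm:main} apply to any $\calD$ and $\calD_x$ as in the conclusion of Theorem~\ref{thm:hkp}, whether or not the embedding is very good. We have kept Hoff's assumption in that statement because the published construction of $\calD$ builds on \cite{kisin-pappas}. We do not claim to remove it there, nor to prove the conjecture of \cite{kpz} that it always holds.
\end{remark}

\end{document}
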